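\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\begin{document}

\begin{center}
{\bf A direct proof of Namikawa's characterization of toric hyperk\"{a}hler varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\bf \S 1. Introduction}.
\end{center}

This article gives a short proof of the main theorem of Namikawa's papers [Na I] and [Na II]. We first recall the objects involved.

A {\em conical symplectic variety} $(X,\omega)$ is an affine symplectic variety in the sense of [Be] with a $\mathbf{C}^*$-action, written $\sigma\cdot y$, such that the coordinate ring $R$ is graded as $R=\bigoplus_{k\ge 0}R_k$ with $R_0=\mathbf{C}$, and $\omega$ is homogeneous of some degree $wt(\omega)$. In particular, $X$ is normal and $\omega$ is a symplectic form on $X_{reg}$. We denote the vertex by $0_X$.

Let $T$ be an $n$-dimensional algebraic torus with character lattice $M\subset\mathfrak{t}^*$ and cocharacter lattice $L\subset\mathfrak{t}$. Primitive vectors $b_1,\dots,b_N\in L$ which span $\mathfrak{t}$ are the rows of an injection $B:M\to\mathbf{Z}^N$. They define a surjection $(\mathbf{C}^*)^N\to T$, whose kernel we call $K$. Let $(\mathbf{C}^*)^N$ act on $\mathbf{C}^{2N}$ by $(z_j,w_j)\mapsto(t_jz_j,t_j^{-1}w_j)$, and put
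$$Y_B:=\Big\{(z,w)\ \Big\vert\ \sum c_jz_jw_j=0\ \text{ for all } c\in\mathbf{C}^N \text{ with } \sum c_jb_j=0\Big\}/\hspace{-0.1cm}/K.$$
The form $\sum dw_j\wedge dz_j$ induces a symplectic form $\omega_B$ on $(Y_B)_{reg}$. The torus $T$ acts on $Y_B$, with moment map $\bar\mu$ given by $\bar\mu^*b_j=z_jw_j$. The {\em standard} conical action gives degree $1$ to all $z_j$ and $w_j$. When $\mathrm{Coker}(B)$ is torsion free and $A:\mathbf{Z}^N\to\mathrm{Coker}(B)$ is the projection, $Y_B$ is the toric hyperk\"{a}hler variety $Y(A,0)$. We call $B$ {\em unimodular} if any $n$ linearly independent rows form a basis of $L$. In that case $\mathrm{Coker}(B)$ is torsion free, and $A$ is also unimodular, because the maximal minors of $A$ and $B$ agree up to sign.

Suppose that $\dim X=2n$, that $T$ acts on $X$ in an effective Hamiltonian way commuting with $\mathbf{C}^*$, and that $X$ has a projective symplectic resolution. Theorem 5.8 of [Na I] gives a complex analytic isomorphism $X\cong Y(A,0)$ with $A$ unimodular. Its proof uses Losev's local normal forms [Lo], further normal forms along the leaves of codimension $2$, Poisson deformations and a cohomological gluing argument. For $wt(\omega)=2$, the paper [Na II] corrects this isomorphism by Moser's method, so that it becomes algebraic and equivariant for a new conical action. Our proof uses none of these tools, and no result of [Na I], [Na II] or [Lo].

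The plan is to compute $R$ from the $T$-stable prime divisors of $X$. The moment map is smooth in codimension one, and Euler's formula then shows that its components generate $R^T$. Next we choose homogeneous rational functions $x_1,\dots,x_n$ whose weights form a basis of $M$. After a normalization they Poisson commute, for degree reasons. One more bracket computation shows that their zeros and poles lie over rational hyperplanes $b_j=0$ in $\mathfrak{t}^*$. This determines $R$ and $\omega$. The resolution is needed only to see that $B$ is unimodular.

We prove the following statement.
\vspace{0.2cm}

{\bf Theorem}. {\em Let $T$ be an $n$-dimensional torus with an effective Hamiltonian action on a $2n$-dimensional conical symplectic variety $(X,\omega)$, commuting with the conical action. Let $\mu$ be the moment map with $\mu(0_X)=0$.}

(1) {\em There are a matrix $B$ as above and a $T$-equivariant algebraic isomorphism $\varphi$ which fits into the commutative diagram}
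$$\begin{CD}
(X,\omega) @>{\varphi}>> (Y_B,\omega_B)\\
@V{\mu}VV @V{\bar\mu}VV\\
\mathfrak{t}^* @>{id}>> \mathfrak{t}^*.
\end{CD}$$

(2) {\em If $wt(\omega)=2$, there is a cocharacter $\iota$ of $T$ such that $\sigma*y:=\iota(\sigma)(\sigma\cdot y)$ is a conical action on $X$ commuting with $T$, and $\varphi$ carries it to the standard action.}

(3) {\em If $X$ has a projective symplectic resolution, then $B$ is unimodular. Hence $Y_B=Y(A,0)$ with $A$ unimodular.}
\vspace{0.2cm}

The three parts together give the theorem of [Na II]. Parts (1) and (2) need no resolution, so they also give the affine case, over $\mathbf{C}$, of the conjecture of Arbo and Proudfoot [A-P, Conjecture 5.8].

According to [Na II], Hubbard [Hu] has announced a proof of the theorem of that paper by means of Cox rings. We have not seen his argument. Several ideas used below are known. Reading off $B$ from the fibers of $\mu$ in codimension one is the approach of [Lo] and [Na I], and our normalization of the $x_i$ is a counterpart of the principal bundle chosen in [Na II, (2.1)]. Twisting by a cocharacter appears in [A-P] and [Na II]. Describing weight spaces by orders of vanishing along stable divisors is the method of polyhedral divisors [A-H]. The ring in Proposition 4 is the abelian Coulomb branch of [BFN, \S 4]. The link between smoothness and unimodularity goes back to [BD].
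\vspace{0.2cm}

\begin{center}
{\bf \S 2. Proof of Theorem}.
\end{center}

Fix a basis $a_1,\dots,a_n$ of $L$. Put $S:=\mathbf{C}[\mathfrak{t}^*]=\mathbf{C}[a_1,\dots,a_n]$ and let $F$ be its fraction field. We write $f$ for $\mu^*f$. Irreducible polynomials $p\in S$ are taken up to scalars, and $v_p$, $v_D$ denote the orders of vanishing along $p=0$ and along a prime divisor $D$. The word {\em weight} refers to $T$, while {\em degree} and {\em homogeneous} refer to the conical action. Our signs are $\omega(\cdot,H_f)=df$ and $\{f,g\}=H_f(g)$. For $a\in\mathfrak{t}$, the vector field $H_a$ generates the action, so $\{a,g\}=\langle\lambda,a\rangle g$ if $g$ has weight $\lambda$.

We use two standard facts about torus actions.

(a) An action on a smooth irreducible variety can be linearized near a fixed point. In particular, the fixed locus is smooth with the invariant vectors as its tangent space, and an effective action has a faithful tangent representation.

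(b) The GIT quotient map of an affine variety sends closed stable subsets to closed subsets, and each of its fibers contains exactly one closed orbit [MFK, Ch.~1, \S 2].
\vspace{0.2cm}

(2.1) The first lemma will be applied to $W=X_{reg}$, and later to the resolution.
\vspace{0.2cm}

{\bf Lemma 1}. {\em Let $W$ be a smooth irreducible symplectic variety of dimension $2n$ with an effective Hamiltonian $T$-action and moment map $\mu$. Let $W^0$ be the open set of points with finite stabilizer.}

(1) {\em We have $\mathrm{Codim}(W-W^0)\ge 2$. On $W^0$ the map $\mu$ is smooth, and $\mathrm{Ker}(d\mu)$ is the tangent space to the orbit.}

(2) {\em For each $T$-stable prime divisor $D$, the closure of $\mu(D)$ is an irreducible hypersurface $p=0$, and $v_D(f)=v_p(f)$ for $f\in F$.}
\vspace{0.2cm}

{\em Proof}. (1): At a fixed point of a nontrivial one-parameter subgroup, the nonzero tangent weights occur in opposite pairs, because $\omega$ is preserved. By (a) the fixed locus therefore has codimension $\ge2$. The closed set $W-W^0$ is covered by countably many such loci, so it has codimension $\geq 2$. On $W^0$ the fields $H_{a_1},\dots,H_{a_n}$ are pointwise independent, and hence so are $da_1,\dots,da_n$. Thus $\mu$ is smooth there. The kernel of $d\mu$ contains the tangent space to the orbit, and both have dimension $n$.

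(2): By (1), $D$ meets $W^0$. Near a point $y\in D\cap W^0$, the fiber of $\mu$ coincides with the orbit $Ty\subset D$. So $\mu(D)$ has dimension $(2n-1)-n=n-1$. Since $\mu$ is smooth at $y$, the equation $p$ of its closure vanishes to order one along $D$. No other irreducible polynomial vanishes on $D$. $\square$
\vspace{0.2cm}

In the situation of (2) we say that $D$ {\em lies over} $p$. Since $T$ is connected, every component of the divisor of a $T$-eigenfunction is $T$-stable. In particular, the divisors over $p$ are exactly the components of $\{p=0\}\subset W$. On $X$ there is at least one of them, because the only units of $R$ are the constants.
\vspace{0.2cm}

(2.2) Put $l:=wt(\omega)$. The two actions commute, so $da_i=\omega(\cdot,H_{a_i})$ is homogeneous of degree $l$. Since $a_i$ is nonzero and vanishes at $0_X$, we get $a_i\in R_l$ and $l>0$. The Poisson bracket has degree $-l$.
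\vspace{0.2cm}

{\bf Lemma 2}. {\em We have $R^T=S$ and $\mathbf{C}(X)^T=F$.}
\vspace{0.2cm}

{\em Proof}. Let $f\in R^T$ be homogeneous of degree $k>0$. The form $df$ vanishes on the orbits. By Lemma 1 (1) we can write $df=\sum f_i\,da_i$ with unique regular functions $f_i$ on $(X_{reg})^0$. By uniqueness they are $T$-invariant and homogeneous of degree $k-l$, and by normality they lie in $R$. By induction on $k$ they lie in $S$. Contracting with the vector field of the conical action, we obtain
$$kf=l\sum f_ia_i\in S.$$
Thus $R^T=S$. If $g\in\mathbf{C}(X)^T$, each polar divisor of $g$ lies over some $p$. Hence $sg\in R^T=S$ for some nonzero $s\in S$, and $g\in F$. $\square$
\vspace{0.2cm}

(2.3) Let $e_1,\dots,e_n$ be the basis of $M$ dual to $a_1,\dots,a_n$. The weights of $R$ generate $M$, because the action is effective. So we can choose nonzero homogeneous rational functions $x_1,\dots,x_n$ of weights $e_1,\dots,e_n$. For $\lambda\in M$ put $x^\lambda:=\prod x_i^{\langle\lambda,a_i\rangle}$. By Lemma 2, the rational functions of weight $\lambda$ are the $fx^\lambda$ with $f\in F$. In particular, the $a_i$ and the $x_i$ generate the field $\mathbf{C}(X)$.

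For a divisor $D$ over $p$, put $\xi_D:=\sum v_D(x_i)a_i\in L$. Then
\begin{equation}\label{val}
v_D(fx^\lambda)=v_p(f)+\langle\lambda,\xi_D\rangle .
\end{equation}
If $\xi_D\ne0$, then $D$ is a component of the divisor of some $x_i$. There are finitely many such $D$. Each of them is $\mathbf{C}^*$-stable, so the corresponding $p$ is homogeneous.

Order $L=\mathbf{Z}^n$ lexicographically, and let $\xi_p$ be the smallest $\xi_D$ with $D$ over $p$. We replace $x_i$ by $x_i\prod_p p^{-\langle e_i,\xi_p\rangle}$. The new $x_i$ are still homogeneous, and $\xi_D$ is replaced by $\xi_D-\xi_p$. Therefore we may assume:
\vspace{0.2cm}

(*) For every $p$, the smallest $\xi_D$ with $D$ over $p$ is $0$.
\vspace{0.2cm}

{\bf Lemma 3}. (1) {\em We have $\{x_i,x_j\}=0$ for all $i,j$, and $\omega=\sum da_i\wedge dx_i/x_i$.}

(2) {\em If $D$ lies over $p$ and $\xi_D\ne0$, then $p$ is a scalar multiple of the linear form $\xi_D$.}
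\vspace{0.2cm}

{\em Proof}. The bracket of two functions which are regular along $D$ is again regular along $D$, since $\omega$ is nondegenerate at a general point of $D$.

(1): The function $\{x_i,x_j\}/x_ix_j$ is $T$-invariant, so it lies in $F$. By (*), over every $p$ there is a divisor along which $x_i$ and $x_j$ are units. Hence this function has no pole along any $p$, and it lies in $S$. It is homogeneous of degree $-l<0$, so it is zero. Together with $\{a_i,a_j\}=0$ and $\{a_i,x_j\}=\delta_{ij}x_j$, this gives the formula for $\omega$.

(2): Put $k_i:=v_D(x_i)$. Then $u_i:=x_ip^{-k_i}$ is a unit along $D$. By (1) and the formula $\{p,x_j\}=(\partial p/\partial a_j)x_j$, we have
$$\frac{\{u_i,u_j\}}{u_iu_j}=\frac1p\Big(k_j\frac{\partial p}{\partial a_i}-k_i\frac{\partial p}{\partial a_j}\Big).$$
The left side is regular along $D$. So $p$ divides the polynomial in parentheses, which has smaller degree than $p$ and must be zero. This says that $dp\wedge d\xi_D=0$, that is, $p$ is a polynomial in $\xi_D$. Since $p$ is irreducible and homogeneous, it is a scalar multiple of $\xi_D$. $\square$
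\vspace{0.2cm}

(2.4) Consider the finitely many $p$ over which some $\xi_D$ is nonzero. By Lemma 3 (2), we may take such a $p$ to be a primitive, lexicographically positive vector $b\in L$, and each $D$ over $b$ has $\xi_D=k_Db$ with $k_D\in\mathbf{Z}$. By (*) the smallest $k_D$ is $0$. Let $m_b>0$ be the largest. Let $b_1,\dots,b_N$ be the list of these vectors, in which $b$ is repeated $m_b$ times.
\vspace{0.2cm}

{\bf Proposition 4}. {\em The vectors $b_1,\dots,b_N$ span $\mathfrak{t}$, and}
$$R=\bigoplus_{\lambda\in M}S\,r_\lambda,\qquad r_\lambda:=x^\lambda\prod_{j=1}^N b_j^{\max(0,-\langle\lambda,b_j\rangle)}.$$

{\em Proof}. By normality, $fx^\lambda$ lies in $R$ if and only if $v_D(fx^\lambda)\ge0$ for all $T$-stable prime divisors $D$. By (\ref{val}), this means that
$$v_b(f)\ge m_b\max(0,-\langle\lambda,b\rangle)$$
for each $b$ in the list, and that $v_p(f)\ge0$ for all other $p$. This proves the formula. If a nonzero $\lambda\in M$ were orthogonal to all $b_j$, then $x^\lambda$ would be a nonconstant unit of $R$, which is impossible. $\square$
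\vspace{0.2cm}

(2.5) We now prove parts (1) and (2) of Theorem. Let $B$ have rows $b_1,\dots,b_N$, and put $P:=\mathbf{C}[z_1w_1,\dots,z_Nw_N]$. A monomial in $z,w$ is $K$-invariant exactly when its $(\mathbf{C}^*)^N$-weight is $B\lambda$ for some $\lambda\in M$. Therefore
$$\mathbf{C}[z,w]^K=\bigoplus_{\lambda\in M}P\cdot z^{B\lambda}\prod_{j=1}^N(z_jw_j)^{\max(0,-\langle\lambda,b_j\rangle)}.$$
The equations in the definition of $Y_B$ generate the kernel of the surjection $P\to S$, $z_jw_j\mapsto b_j$. By Proposition 4, the substitution
$$z_jw_j\mapsto b_j,\qquad z^{B\lambda}\mapsto x^\lambda$$
thus defines an isomorphism $\mathbf{C}[Y_B]\to R$. The resulting isomorphism $\varphi:X\to Y_B$ is $T$-equivariant, and $\bar\mu\circ\varphi=\mu$. On the locus in $\mathbf{C}^{2N}$ where these equations hold and no $z_j$ vanishes, we have
$$\sum_j dw_j\wedge dz_j=\sum_j d(z_jw_j)\wedge\frac{dz_j}{z_j}=\sum_j db_j\wedge\frac{dz_j}{z_j}=\sum_i da_i\wedge\frac{dz^{Be_i}}{z^{Be_i}}.$$
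Hence $\varphi^*\omega_B=\omega$ by Lemma 3 (1). This proves (1).

Assume $l=2$. The $a_i$ have degree $2$ both on $X$ and on $Y_B$. The function $z^{B\lambda}$ has degree $\langle\lambda,\sum b_j\rangle$, while $x^\lambda$ has degree $\langle\lambda,\gamma\rangle$ for $\gamma:=\sum\deg(x_i)a_i\in L$. Put $\iota:=\sum b_j-\gamma$. For the action $*$, the $a_i$ still have degree $2$, and $x^\lambda$ has degree $\langle\lambda,\sum b_j\rangle$. So $\varphi$ carries $*$ to the standard action. In particular, $*$ is conical and commutes with $T$. This proves (2).
\vspace{0.2cm}

(2.6) It remains to prove (3). Let $\pi:\tilde X\to X$ be a projective symplectic resolution. Over $X_{reg}$ the map $\pi$ is \'{e}tale and proper birational, hence an isomorphism. Put $\Delta:=b_1\cdots b_N$. By Proposition 4, the ring
$$R[\Delta^{-1}]=S[\Delta^{-1}][x_1^{\pm1},\dots,x_n^{\pm1}]$$
is regular and factorial. Thus $\pi$ is an isomorphism over $\{\Delta\ne0\}$, and $\tilde X$ has an ample divisor $E=\sum\epsilon_DD$ supported on $\{\Delta=0\}$.

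The $T$-action lifts to $\tilde X$; we include the argument for this well-known fact. For $a\in\mathfrak{t}$, the field $H_a$ is regular on $\tilde X$ and kills $\Delta$, so it is tangent to each component of $\{\Delta=0\}$. Hence the subspaces $\Gamma(\tilde X,\mathcal{O}(kE))$ of $R[\Delta^{-1}]$ are stable under $\mathfrak{t}$, and so under $T$. Therefore $T$ acts on $\tilde X=\mathrm{Proj}\bigoplus_{k\ge0}\Gamma(\tilde X,\mathcal{O}(kE))$. We write $\mu$ also for its moment map $\mu\circ\pi$.

Lemma 1 and formula (\ref{val}) now hold on $\tilde X$. The proof of Lemma 3 (2) applies as well to a divisor $D\subset\tilde X$ over a vector $b$ of the list, and gives $\xi_D=k_Db$. The integers $k_D$ take at least two values, since $0$ and $m_b$ already occur on $X$.

Take $n$ linearly independent rows of $B$, say $b_1,\dots,b_n$.
\vspace{0.2cm}

{\bf Lemma 5}. {\em There is a point $y\in\tilde X$ which lies, for each $i=1,\dots,n$, on two distinct divisors over $b_i$.}
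\vspace{0.2cm}

{\em Proof}. For each $i\le n$, consider the affine functions $\epsilon_D+k_Ds$ of a real variable $s$, where $D$ lies over $b_i$. Their slopes are not all equal, so at some $s_i\in\mathbf{Q}$ their minimum is attained by two different $D$. By linear independence there is $\lambda\in M\otimes\mathbf{Q}$ with $\langle\lambda,b_i\rangle=s_i$ for $i\le n$. After multiplying $E$ and $\lambda$ by a positive integer, we may assume that $\lambda\in M$.

The divisor $E+\mathrm{div}(x^\lambda)$ is supported on $\{\Delta=0\}$. For each distinct $b$ in the list, let $c_b$ be its smallest coefficient along the divisors over $b$. By Lemma 1 (2), $\mathrm{div}(b)$ is the reduced sum of these divisors. Hence
$$E':=E+\mathrm{div}(x^\lambda)-\sum_b c_b\,\mathrm{div}(b)$$
is effective, and it is ample. So $U:=\tilde X-\mathrm{Supp}(E')$ is a $T$-stable affine open set. By construction, $U$ meets at least one divisor over every $p$, and at least two over each of $b_1,\dots,b_n$.

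The first property and Lemma 2 give $\mathbf{C}[U]^T=S$. Thus $\mu\vert_U$ is the GIT quotient map. Let $y$ be a point of the closed orbit in its fiber over $0$. Suppose that $D$ lies over $b_i$ and meets $U$. By (b), $\mu(D\cap U)$ is the whole hyperplane $b_i=0$. So the closed stable set $D\cap U$ meets the fiber over $0$, and it therefore contains $y$. $\square$
\vspace{0.2cm}

(2.7) Let $y$ be as in Lemma 5. The local ring of $\tilde X$ at $y$ is factorial, so for $i\le n$ we can write $b_i=g_ih_i$ with $g_i(y)=h_i(y)=0$. Then
$$H_{b_i}=g_iH_{h_i}+h_iH_{g_i}$$
vanishes at $y$, and its linear part at $y$ has rank at most $2$. Since $b_1,\dots,b_n$ span $\mathfrak{t}$, the point $y$ is fixed by $T$. The tangent representation at $y$ is symplectic, and it is faithful by (a). Its weights are therefore $\pm\lambda_1,\dots,\pm\lambda_n$ for a basis $\lambda_1,\dots,\lambda_n$ of $M$.

The linear part of $H_{b_i}$ has the eigenvalues $\pm\langle\lambda_j,b_i\rangle$. By the bound on the rank, only one of the integers $\langle\lambda_1,b_i\rangle,\dots,\langle\lambda_n,b_i\rangle$ is nonzero. It equals $\pm1$, because $b_i$ is primitive. Thus each $b_i$ is, up to sign, a member of the basis of $L$ dual to $\lambda_1,\dots,\lambda_n$. Being linearly independent, $b_1,\dots,b_n$ form a basis of $L$. Hence $B$ is unimodular, and Theorem is proved. $\square$
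\vspace{0.5cm}

\begin{center}
{\bf References}
\end{center}

[A-H] Altmann, K., Hausen, J.: Polyhedral divisors and algebraic torus actions, Math. Ann. {\bf 334} (2006), 557--607.
\vspace{0.1cm}

[A-P] Arbo, M., Proudfoot, N.: Hypertoric varieties and zonotopal tilings, Int. Math. Res. Not. (2016); arXiv:1511.09138.
\vspace{0.1cm}

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541--549.
\vspace{0.1cm}

[BD] Bielawski, R., Dancer, A.: The geometry and topology of toric hyperk\"{a}hler manifolds, Comm. Anal. Geom. {\bf 8} (2000), 727--760.
\vspace{0.1cm}

[BFN] Braverman, A., Finkelberg, M., Nakajima, H.: Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal{N}=4$ gauge theories, II, Adv. Theor. Math. Phys. {\bf 22} (2018), 1071--1147.
\vspace{0.1cm}

[Hu] Hubbard, A.: Classifying toric hyperk\"{a}hler varieties, talk at the workshop ``Deformations and Birational Geometry of Algebraic Varieties'', RIMS, Kyoto, January 2026.
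\vspace{0.1cm}

[Lo] Losev, I.: Classification of multiplicity free Hamiltonian actions of algebraic tori on Stein manifolds, J. Symplectic Geom. {\bf 7} (2009), 295--310.
\vspace{0.1cm}

[MFK] Mumford, D., Fogarty, J., Kirwan, F.: Geometric Invariant Theory, 3rd ed., Springer, 1994.
\vspace{0.1cm}

[Na I] Namikawa, Y.: Towards a characterization of toric hyperk\"{a}hler varieties among symplectic singularities, Selecta Math. (2026) 32:4; arXiv:2408.03012.
\vspace{0.1cm}

[Na II] Namikawa, Y.: Towards a characterization of toric hyperk\"{a}hler varieties among symplectic singularities II, arXiv:2603.27454.

\end{document}
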